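# Kähler–Ricci solitons and compact Kähler manifolds with 2-nonnegative orthogonal bisectional curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify complete shrinking gradient Kähler–Ricci solitons of complex dimension at least three whose orthogonal bisectional curvature is 2-nonnegative. They are the products of a Euclidean space with a compact Hermitian symmetric space, together with one exception, the flag threefold. In dimension at least four we also treat arbitrary compact Kähler manifolds, extending Mok's theorem to this curvature condition.

## 1. Introduction

Let $(M,g)$ be a connected Kähler manifold of complex dimension $n$, and write $B(X,Y)=R(X,\bar X,Y,\bar Y)$. For $1\le k\le n-1$, the orthogonal bisectional curvature is *$k$-nonnegative* if

$$B(X,e_1)+\dots+B(X,e_k)\ge0\quad\text{for all orthonormal }X,e_1,\dots,e_k\in T^{1,0}M.\tag{$N_k$}$$

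Condition $(N_k)$ implies $(N_{k+1})$. Condition $(N_1)$ is nonnegative orthogonal bisectional curvature, and $(N_{n-1})$ is nonnegative orthogonal Ricci curvature. Condition $(N_2)$ allows $B(X,\cdot)$ to have a negative eigenvalue on $X^\perp$.

A *shrinker* is a complete Kähler manifold with a real function $f$ such that $R_{i\bar j}+f_{i\bar j}=g_{i\bar j}$ and $\nabla_i\nabla_jf=0$.

### Previous results

Chen, Sun and Tian [CST] proved, without using the solution of the Frankel conjecture by Mori and Siu–Yau, that a compact Kähler–Ricci soliton with positive bisectional curvature is $\mathbb P^n$. The strongest related classifications known to me are the following.

* Li and Ni [LN], extending earlier work of Ni, showed that a shrinker satisfying $(N_1)$ is covered by $\mathbb C^m\times N$ with $N$ compact Hermitian symmetric.
* Gu and Zhang [GZ], extending Mok [Mo] and X. Chen [Ch], showed that a compact, simply connected, irreducible Kähler manifold satisfying $(N_1)$ is biholomorphic to $\mathbb P^n$ or isometric to a Hermitian symmetric space.
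* For $k=2$ there are classifications under *strict* positivity. For $n\ge3$, a compact Kähler manifold with 2-positive bisectional curvature is $\mathbb P^n$ or the quadric $Q^n$; see J. Li [Li], and Cho–Sato [CS] for ample $\Lambda^2T$. Ni, Wang and Zheng [NWZ] obtained the same conclusion for $n=3$ when $(N_2)$ is strict.

Xu and Zhang [XZ] recently proved that a shrinker with nonnegative Ricci curvature is the product of $\mathbb C^m$ and a compact shrinker. We assume nothing about the Ricci curvature.

### New results

Let $F_3=SU(3)/T^2$ be the flag threefold with its homogeneous Kähler–Einstein metric.

**Theorem A.** *A shrinker of dimension $n\ge3$ satisfies $(N_2)$ if and only if it is holomorphically isometric either to $\mathbb C^m\times N$, where $0\le m\le n$ and $N$ is a compact Hermitian symmetric space with $\mathrm{Ric}=g$, or to $F_3$.*

No compactness or curvature bound is assumed. For $n\ge3$ the theorem of [CST] is a special case of the following corollary.

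**Corollary.** *Let a shrinker of dimension $n\ge3$ satisfy $(N_2)$. If $(N_2)$ is strict at one point, the shrinker is $\mathbb P^n$ or $Q^n$ with its symmetric metric. If the orthogonal bisectional curvature is positive at one point, it is $\mathbb P^n$.*

For compact manifolds of dimension at least four, the soliton equation can be dropped.

**Theorem B.** *Let $(M,g)$ be a compact Kähler manifold of dimension $n\ge4$ satisfying $(N_2)$.*

1. *If $g$ is locally irreducible, then $M$ is biholomorphic to $\mathbb P^n$ or $Q^n$, or $(M,g)$ is an irreducible Hermitian symmetric space of compact type.*
2. *Otherwise every de Rham factor of the universal cover has nonnegative orthogonal bisectional curvature.*

*In particular, if $M$ is simply connected, it is biholomorphic to a compact Hermitian symmetric space.*

Part of the argument works for every $k$.

**Theorem C.** *Let $M^n$ be a projective manifold with a Kähler metric that satisfies $(N_k)$, is locally irreducible, and is not locally symmetric. Then $-K_M\cdot C\ge n+1-k$ for every rational curve $C\subset M$.*

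These results are sharp (§8). Theorem B fails for $n=3$, the conclusions of Theorems A and B fail under $(N_3)$, and the bound in Theorem C is attained for every $k\ge2$.

### Method

Unlike [CST], we use Mori's theory of rational curves. We follow Mok's strategy [Mo] of showing that the tangents to minimal rational curves form a holonomy-invariant set. Mok obtains this invariance from the Kähler–Ricci flow. We obtain it from a Bochner formula on the curves, so the curvature condition need not be preserved by any flow.

This leaves curves of degree $n-1$. In that case we prove that the metric is Einstein, and finish with Calabi's polarization method [Ca] and a Gauss map count in the spirit of Hano [Ha].

## 2. Conventions and quoted results

Write $T=T^{1,0}M$ and $\langle X,Y\rangle=g(X,\bar Y)$. Locally $\omega=i\partial\bar\partial\varphi$ with $g_{j\bar k}=\varphi_{j\bar k}$. The Fubini–Study metric $i\partial\bar\partial\log(1+|z|^2)$ has $R(X,\bar W)Y=\langle X,W\rangle Y+\langle Y,W\rangle X$.

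The *degree* of a nonconstant map $c:\mathbb P^1\to M$ is $\deg c^*T$. The map is *free* if $c^*T$ is globally generated. We use the following results, in addition to [LN] and [GZ].

**(F1)** (Berger, Simons [Si].) If the restricted holonomy group is irreducible and not transitive on the unit sphere, the metric is locally symmetric.

**(F2)** ([Ko, Chapters II and IV].) For $M$ smooth and quasi-projective, every component of $\mathrm{Hom}(\mathbb P^1,M)$ through $c$ has dimension at least $n+\deg c$. If $H^1(c^*T)=0$, this scheme is smooth at $c$ with tangent space $H^0(c^*T)$.

On a projective variety, the rational curves of minimal degree for an ample line bundle form proper families with universal $\mathbb P^1$-bundles. Only finitely many of them pass through two given distinct points. On a projective manifold, every rational curve through a very general point is free. If the Picard number is one, any two points are joined by a chain of members of any proper covering family.

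**(F3)** (Dedieu–Höring [DH].) A Fano $n$-fold on which every rational curve has degree at least $n$ is $\mathbb P^n$ or $Q^n$.

**(F4)** (T. Fujita [Fu1]; see also [IP].) Suppose $n\ge3$, $b_2(M)=1$ and $-K_M=(n-1)L$ with $L$ ample. Then either $(M,L)=(\mathbb P^3,\mathcal O(2))$, or $d=L^n\le5$ and $h^0(L)=n+d-1$.

If $d=5$, then $M$ is a linear section of $\mathrm{Gr}(2,5)\subset\mathbb P^9$. For $n=4,5$ this section has no Kähler–Einstein metric (K. Fujita [Fu2]). For $n=3$ it is a $PGL_2$-invariant intersection of quadrics in $\mathbb P(\mathrm{Sym}^6\mathbb C^2)$, with automorphism group $PGL_2$ and finitely many lines through each point [FN].

**(F5)** (Iskovskikh, Shokurov, Mori–Mukai; see [IP].) The Fano threefolds without rational curves of degree one are
$$\mathbb P^3,\quad Q^3,\quad \mathbb P^1\times\mathbb P^2,\quad (\mathbb P^1)^3,\quad F_3,\quad \mathrm{Bl}_{pt}\mathbb P^3,$$
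and the threefolds $V_d$, $1\le d\le5$, of (F4). At least three lines, meaning rational curves with $L\cdot C=1$, pass through a general point of $V_d$. The classical numbers, which are deformation invariant, are $60,12,6,4,3$; see for example [HLS].

**(F6)** (Castelnuovo; see [Za].) An irreducible nondegenerate projective variety of codimension $s$ lies on at most $s(s+1)/2$ independent quadrics. Equality forces its degree to be $s+1$.

**(F7)** A shrinker metric on a given Fano manifold is unique up to automorphisms [TZ]. If it is Einstein, it is invariant under a maximal compact subgroup of $\mathrm{Aut}^0$ [BM]. On any shrinker, $f$ is proper and bounded below [CZ], and the scalar curvature is positive unless the metric is flat [PRS].

**(F8)** (Sun–Zhang [SZ], §3.) A shrinker $M$ is simply connected and quasi-projective. There is a surjective projective morphism $\pi:M\to Y$ onto a normal affine variety, with $\pi_*\mathcal O_M=\mathcal O_Y$ and $-K_M$ relatively ample. It is equivariant for the compact torus generated by $J\nabla f$, and this torus has a unique fixed point on $Y$.

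Fact (F8) is needed only for noncompact shrinkers.

## 3. Curvature along rational curves and divisors

In this section $M$ is smooth and quasi-projective, with a Kähler metric.

Let $c:\mathbb P^1\to M$ be nonconstant, and put $c'=dc(\partial_z)$. Let $P\subset c^*T$ be a subbundle of corank $r$ containing $c'$. Set $\beta_P=\sum_{i=1}^rB(c',e_i)$, where the $e_i$ form an orthonormal basis of $P^\perp$. Curvature increases in quotient bundles, so

$$2\pi\deg(c^*T/P)\ge\int_{\mathbb P^1}\beta_P\; i\,dz\wedge d\bar z.\tag{1}$$

Under $(N_k)$ we have $\beta_P\ge0$ whenever $r\ge k$.

**Lemma 1.** *Assume $(N_k)$. If $c$ is not free, then $\deg c\ge n+1-k$. If moreover $k=2$, $n\ge4$ and $\deg c=n-1$, then $c^*T\cong\mathcal O(2)\oplus\mathcal O(1)^{n-2}\oplus\mathcal O(-1)$.*

*Proof.* Let $\mathcal L\subset c^*T$ be the saturation of the image of $T\mathbb P^1$, so $\deg\mathcal L\ge2$. Write $c^*T/\mathcal L=\bigoplus\mathcal O(a_i)$ with $a_1\le\dots\le a_{n-1}$. By (1), $a_1+\dots+a_k\ge0$. Since $c$ is not free, $a_1<0$, and hence $a_k\ge1$. Thus $\deg c\ge2+(n-1-k)$.

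In the stated equality case, $\deg\mathcal L=2$, $a_1+a_2=0$ and $a_3=\dots=a_{n-1}=1$. Hence $a_2=1$ and $a_1=-1$. The extension splits because $H^1(\mathcal O(2-a_i))=0$. ∎

For a free map $c$, let $P_c\subset c^*T$ be the sum of the summands of positive degree, and let $q(c)$ be its corank. Then $c'$ lies in $P_c$. The space $H^0(c^*T^*)$ has dimension $q(c)$ and trivializes the annihilator of $P_c$. Some summand of $c^*T$ has degree at least two, so

$$q(c)\ge n+1-\deg c.\tag{2}$$

Call a free map $c$ **flat** if every holomorphic section of $c^*T^*$ is parallel.

**Lemma 2.** *Assume $(N_k)$. Let $c$ be free, and let $\xi_1,\dots,\xi_q$ be a basis of $H^0(c^*T^*)$.*

(a) *If $q\ge k$, then $\eta=\xi_1\wedge\dots\wedge\xi_q$ is parallel and $\beta_{P_c}=0$. If $q>k$, then $c$ is flat.*

*Now suppose that $k=q=2$ and $\deg c=n-1$.*

(b) *If one nonzero holomorphic section of $c^*T^*$ is parallel, then $c$ is flat.*

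(c) *For every $z$ and every $W\in T_{c(z)}$, the endomorphism $R(c'(z),\bar W)$ preserves $P_c(z)$ and has trace zero on $T_{c(z)}/P_c(z)$.*

*Proof.* (a) We have $\partial_z\partial_{\bar z}|\eta|^2=|\nabla_z\eta|^2+\beta_{P_c}|\eta|^2$. Integration gives the first claim.

The Hermitian form $B(c',\cdot)$ on $P_c^\perp$ therefore has trace zero, while the sum of any $k$ of its eigenvalues is nonnegative. If $q>k$, the form must vanish. For a holomorphic section $\xi$ with dual vector $\xi^\sharp\in P_c^\perp$, we then integrate

$$\partial_z\partial_{\bar z}|\xi|^2=|\nabla_z\xi|^2+B(c',\xi^\sharp)\tag{3}$$

and obtain $\nabla\xi=0$.

(b) Suppose $\xi_1$ is parallel. Then $\langle\xi_2,\xi_1\rangle$ is holomorphic, hence constant, so $\nabla_z\xi_2\perp\xi_1$. Also $\xi_1\wedge\nabla_z\xi_2=\nabla_z\eta=0$. Thus $\nabla_z\xi_2=0$.

(c) By semicontinuity and (2), all maps in a small neighbourhood $U$ of $c$ in $\mathrm{Hom}(\mathbb P^1,M)$ are free with $q=2$. The evaluation $F:\mathbb P^1\times U\to M$ is a submersion. Since $q$ is constant, the $\xi_i$ extend to holomorphic sections of $F^*T^*$.

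By (a), $\nabla_z\eta=0$ on all of $\mathbb P^1\times U$. All $(0,1)$-derivatives of $\eta$ vanish too. Commuting derivatives gives $R(c',\bar W)\eta=0$ for every $W$. Since $\eta$ is decomposable with kernel $P_c$, this is the assertion. ∎

The next lemma is a semipositive counterpart of an obstruction in [NWZ].

**Lemma 3.** *Assume $(N_{n-1})$. Every compact irreducible hypersurface $E\subset M$ satisfies $\int_Ec_1(\mathcal O(E))\wedge\omega^{n-2}\ge0$.*

*Proof.* The differential of a defining section gives a map $T|_E\to\mathcal O(E)|_E$ that is surjective over $E_{\rm reg}$. On a suitable resolution $\mu:\tilde E\to E$, its image is a line bundle $\mathcal N=\mu^*\mathcal O(E)\otimes\mathcal O(-D)$ with $D$ effective.

Give $\mathcal N$ the quotient metric. On a dense open set its curvature is at least $B(\cdot,\nu)$, where $\nu$ is a unit normal to $E$. This form has nonnegative trace on $TE$. Hence $\int c_1(\mathcal N)\wedge\mu^*\omega^{n-2}\ge0$. Adding $\int_D\mu^*\omega^{n-2}\ge0$ proves the lemma. ∎

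## 4. Holonomy and the proof of Theorem C

**Proposition 4.** *Let $M$ be projective with a locally irreducible Kähler metric. Let $H$ be a nonempty irreducible Zariski open subset of $\mathrm{Hom}(\mathbb P^1,M)$, consisting of flat maps with the same $q\ge1$. Then the metric is locally symmetric.*

*Proof.* Define $j:H\to T$ by $j(c)=c'(0)$. Split the tangent bundle of the total space of $T$ into horizontal and vertical parts. The connection is torsion free, so
$$dj_c(V)=\big(V(0),\nabla_zV(0)\big),\qquad V\in H^0(c^*T).$$

The value $V(0)$ is arbitrary because $c$ is free. Among sections with $V(0)=0$, the derivative $\nabla_zV(0)$ ranges over $P_c(0)$. For any $V$ and any $\xi\in H^0(c^*T^*)$, the holomorphic function $\xi(V)$ is constant. Since $\xi$ is parallel, $\xi(\nabla_zV)=0$. Thus $\nabla_zV(0)\in P_c(0)$ for every $V$. It follows that
$$\operatorname{im}dj_c=(\text{horizontal space})\oplus P_c(0).$$

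The Zariski closure $Z$ of $j(H)$ is therefore irreducible of dimension $2n-q$. The horizontal distribution is tangent to $Z_{\rm reg}$ on a dense subset, and so everywhere on $Z_{\rm reg}$.

Consider the flow of the horizontal lift of a smooth real vector field on $M$. The union of the trajectories meeting $Z_{\rm sing}$ has Hausdorff dimension at most $\dim_{\mathbb R}Z-1$. Every other trajectory starting in $Z$ stays in $Z_{\rm reg}$. By density, the flow preserves $Z$. Hence $Z$ is invariant under parallel transport.

The set $Z$ contains nonzero vectors and, by reparametrization, is invariant under scalar multiplication. If the holonomy were transitive on the unit sphere, we would have $Z=T$, contrary to $q\ge1$. Now apply (F1). ∎

*Proof of Theorem C.* Suppose a component of $\mathrm{Hom}(\mathbb P^1,M)$ consists of nonconstant maps of degree at most $n-k$. These maps are free by Lemma 1, have $q>k$ by (2), and are flat by Lemma 2(a). Proposition 4, applied to the open set where $q$ is minimal, gives a contradiction. ∎

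## 5. The borderline Einstein metrics

**Proposition 5.** *Let $(M,g)$ be compact Kähler with $n\ge3$, $b_2=1$ and $\mathrm{Ric}=(n-1)g$. Suppose that near some point $x$ there is a holomorphic frame $\alpha_1,\dots,\alpha_n$ of $T$ with*

$$R(\alpha_i,\bar W)\alpha_i=2\langle\alpha_i,W\rangle\alpha_i\quad\text{for all }i\text{ and }W.\tag{4}$$

*Then $(M,g)$ is $\mathrm{Gr}(2,5)$ with its symmetric metric.*

*Proof.* The metric is real analytic. Polarize a local potential to $\varphi(z,\bar w)$, and put $\psi(z,\bar w)=e^{\varphi(z,\bar w)}$. The *rank* of such a kernel is the dimension of the span of the functions $\psi(\cdot,\bar w)$.

**Step 1: $\psi$ has finite rank near $x$.** Fix $i$ and write $\alpha=\alpha_i$. For a holomorphic function $u$, set
$$D_iu=e^\varphi\alpha^j\alpha^k(\partial_j\partial_k-\Gamma^l_{jk}\partial_l)(e^{-\varphi}u)=\alpha^j\alpha^ku_{jk}-A^lu_l+A_0u.$$
Here subscripts on $u$ and $\varphi$ denote partial derivatives, and
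$$A^l=2\alpha(\varphi)\alpha^l+\Gamma^l_{jk}\alpha^j\alpha^k,\qquad A_0=\alpha(\varphi)^2-\alpha^j\alpha^k(\varphi_{jk}-\Gamma^l_{jk}\varphi_l).$$

Put $\Theta_m=2\langle\alpha,\partial_m\rangle\alpha-R(\alpha,\partial_{\bar m})\alpha$. The identities $R(\partial_j,\partial_{\bar m})\partial_k=-(\partial_{\bar m}\Gamma^l_{jk})\partial_l$ and $\varphi_{jk\bar m}=\Gamma^l_{jk}g_{l\bar m}$ give
$$\partial_{\bar m}A^l=\Theta_m^l,\qquad\partial_{\bar m}A_0=\Theta_m(\varphi).$$
Both vanish by (4), so $D_i$ has holomorphic coefficients.

Consequently $D_i\psi(z,\bar w)$, with $D_i$ acting on $z$, is holomorphic in $(z,\bar w)$. It vanishes for $z=w$, because all pure holomorphic derivatives of $e^{\varphi(z,\bar w)-\varphi(z,\bar z)}$ vanish there. Hence it vanishes identically.

Choose coordinates centred at $x$ with $\alpha_i(x)=\partial_i$. If $u\ne0$ solves $D_1u=\dots=D_nu=0$, its lowest homogeneous term $p$ satisfies $\partial_i^2p=0$ for every $i$. Hence $\deg p\le n$. Solutions are thus determined by their $n$-jets at $x$, and $\psi$ has finite rank, say $N+1$.

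**Step 2: $M$ is a del Pezzo manifold.** By the identity theorem, the rank does not change on passing to a smaller open set. It also does not depend on the choice of potential. So it equals $N+1$ near every point of $M$.

Locally we can therefore write $e^\varphi=(u,u)$. Here $u$ is a holomorphic map to $\mathbb C^{N+1}$ with linearly independent components, and $(\cdot,\cdot)$ is a nondegenerate Hermitian form, possibly indefinite. By polarization, two such maps differ on a connected overlap by a nowhere vanishing holomorphic factor and a constant linear isometry, unique up to a scalar.

The Fano manifold $M$ is simply connected, so these maps continue to a holomorphic map $\Phi:M\to\mathbb P^N$ with nondegenerate image. The line bundle $L=\Phi^*\mathcal O(1)$ has a metric of curvature $\omega$. Hence $L$ is ample and $-K_M=(n-1)L$.

If $M=\mathbb P^3$, then $g$ has constant holomorphic sectional curvature $1$ by (F7), contradicting (4). So by (F4), the codimension $s=N-n$ satisfies

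$$s\le d-2\le3.\tag{5}$$

**Step 3: $s=3$ and $d=5$.** Put $U=u\wedge\partial_1u\wedge\dots\wedge\partial_nu$. The Gram determinant formula gives $(U,U)=(u,u)^{n+1}\det(g_{j\bar k})$. The Einstein equation then yields
$$(U,U)=|e^a|^2(u,u)^2$$
for a local holomorphic function $a$.

After polarization, the left side has rank at most $\binom{N+1}{s}$. Let $e$ be the number of independent quadrics containing $\Phi(M)$. The vectors $u(z)\otimes u(z)$ span a subspace of codimension $e$ in $\mathrm{Sym}^2\mathbb C^{N+1}$. The rank of the right side is the rank of the restriction of a nondegenerate Hermitian form to this subspace. It is therefore at least $\binom{N+2}2-2e$.

Suppose $s\le2$. Then $\binom{N+1}s\le\binom{N+1}2$, and so
$$2e\ge N+1=n+s+1.$$
By (F6), this forces $s=2$, $e=3$ and $\deg\Phi(M)=3$. But $\deg\Phi(M)$ divides $d$, and $d\in\{4,5\}$ by (5). This is a contradiction. Thus $s=3$, $d=5$, and $\Phi$ is the embedding by $|L|$.

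**Step 4: $n=6$.** The cases $n=4,5$ are excluded by (F4). Suppose $n=3$, so that $M\subset\mathbb P(\mathrm{Sym}^6\mathbb C^2)$. By (F7) we may assume that $g$ is $SU(2)$-invariant.

The metric determines the Hermitian form up to a positive factor. Indeed, the ratio on $M$ of two such forms has pluriharmonic logarithm, so it is constant, and we can polarize. The form is therefore $SU(2)$-invariant. By Schur's lemma it is a multiple of the standard definite form.

Let $p\in M$ be the highest weight line, which is the unique point of $\mathbb P^6$ fixed by a Borel subgroup. The space $T_p\mathbb P^6$ has an orthonormal basis $e_1,\dots,e_6$ of weight vectors, with weights proportional to $1,\dots,6$. Borel invariance gives $T_pM=\langle e_1,e_2,e_3\rangle$. The second fundamental form $\mathrm{II}(e_i,e_j)$ vanishes for $i+j\le3$, and lies in $\mathbb Ce_{i+j}$ otherwise. By the Gauss equation,
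$$0=\mathrm{Ric}(e_1,\bar e_1)-\mathrm{Ric}(e_3,\bar e_3)=|\mathrm{II}(e_2,e_3)|^2+|\mathrm{II}(e_3,e_3)|^2.$$

Thus $\mathrm{II}$ takes values in $\mathbb Ce_4$, and $\mathrm{II}(X,X)=0$ for infinitely many directions $X$. Since $M$ is cut out by quadrics, each such direction is tangent to a line in $M$. This contradicts (F4).

Hence $M=\mathrm{Gr}(2,5)$, and $g$ is symmetric by (F7). ∎

## 6. Proof of Theorem B

Suppose the universal cover is a product. Take orthonormal $X,e_1$ tangent to one factor and $e_2$ tangent to another. Then $(N_2)$ reads $B(X,e_1)\ge0$, which proves part 2. The last assertion of the theorem follows from parts 1 and 2 and [GZ].

It remains to prove part 1. Assume that $g$ is locally irreducible.

### Step 1: $M$ is Fano and $b_2=1$

In a unitary frame put $a_{ij}=B(e_i,e_j)$. We claim that

$$\sum_{i<j}a_{ij}(x_i-x_j)^2\ge0\quad\text{for all }x\in\mathbb R^n.\tag{6}$$

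Fix $t>0$, and call a pair $\{i,j\}$ *bad* if $a_{ij}<-t$. By $(N_2)$, a pair sharing exactly one index with a bad pair has coefficient greater than $t$. In particular, bad pairs are disjoint. For distinct $i,j,k,l$ we have
$$(x_i-x_j)^2+(x_k-x_l)^2\le\sum_{a\in\{i,j\},\,b\in\{k,l\}}(x_a-x_b)^2,$$
since the difference is $(x_i+x_j-x_k-x_l)^2$.

If there is exactly one bad pair, apply this inequality with any two further indices, using $n\ge4$. If there are several, sum it over all pairs of bad pairs. In every case,
$$\sum_{a_{ij}<-t}(x_i-x_j)^2\le\sum_{a_{ij}>t}(x_i-x_j)^2.$$
Integrating over $t>0$ gives (6).

Up to a positive factor, (6) is the curvature term in the Bochner formula for a real $(1,1)$-form with eigenvalues $x_i$. So harmonic $(1,1)$-forms are parallel, and irreducibility gives $h^{1,1}=1$.

The scalar curvature is a positive multiple of the average of the expressions in $(N_2)$, so it is nonnegative. Suppose it vanishes identically. Then all those expressions vanish, and $n\ge4$ gives $B(X,Y)=0$ whenever $X\perp Y$. For orthonormal $X,Y$, averaging $B(X+e^{i\theta}Y,X-e^{i\theta}Y)=0$ over $\theta$ gives $B(X,X)+B(Y,Y)=0$. Applying this to three orthonormal vectors shows that $R=0$, contrary to irreducibility.

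Hence $c_1(M)$ is a positive multiple of $[\omega]$. So $M$ is Fano and simply connected, with $b_2=1$.

From now on, suppose that $g$ is not symmetric and that $M$ is neither $\mathbb P^n$ nor $Q^n$. We will derive a contradiction. By Theorem C and (F3), the minimal degree of a rational curve on $M$ is exactly $n-1$. Let $H'$ be a component of $\mathrm{Hom}(\mathbb P^1,M)$ of this degree, and put $j(c)=c'(0)$.

### Step 2: $H'$ contains a free map

Suppose not. By Lemma 1, every $c\in H'$ has
$$c^*T=A_c\oplus\mathcal O(-1),\qquad A_c\cong\mathcal O(2)\oplus\mathcal O(1)^{n-2}.$$
By (F2), $H'$ is smooth, the evaluation $c\mapsto c(0)$ has rank $n-1$, and $j$ has rank $2n-2$. The curves therefore sweep out a dense subset of an irreducible divisor $E$. Moreover $A_c(z)=T_{c(z)}E$ whenever $c(z)\in E_{\rm reg}$, and $j(H')$ contains a dense subset of $TE_{\rm reg}$.

Take $c$ with $c(0)\in E_{\rm reg}$. Let $\alpha=c'(0)$, let $\nu$ be a unit normal to $E$, and let $e\in A_c(0)$ be a unit vector orthogonal to $\alpha$. There is a subbundle $P$ with $\mathcal O(2)\subset P\subset A_c$, $A_c/P\cong\mathcal O(1)$ and $P(0)=A_c(0)\cap e^\perp$. The quotient $c^*T/P$ has rank two and degree zero. By (1), $\beta_P\equiv0$, so
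$$B(\alpha,e)+B(\alpha,\nu)=0.$$

Since $n\ge4$, we can apply this to two orthonormal choices of $e$. Then $(N_2)$ gives $B(\alpha,\nu)\le0$. By density this holds for every $\alpha\in TE_{\rm reg}$. Condition $(N_2)$ with $X=\nu$ now forces $B(\alpha,\nu)=0$ for all such $\alpha$. But then (1) with $P=A_c$ reads $-2\pi\ge0$, a contradiction.

Let $H\subset H'$ be the open set of free maps with minimal $q$. It is smooth and connected. By Proposition 4, some map in $H$ is not flat. By (2) and Lemma 2(a), it follows that $q=2$ on $H$. Thus
$$c^*T\cong\mathcal O(2)\oplus\mathcal O(1)^{n-3}\oplus\mathcal O^2\qquad(c\in H).$$
Since $q$ is constant, the non-flat maps form a nonempty open subset of $H$ in the classical topology.

For $x\in M$, put $H_x=\{b\in H:b(0)=x\}$. When nonempty, it is smooth of dimension $n-1$.

### Step 3: a criterion for flatness

**Claim.** *Let $c\in H$, and suppose that every rational curve through $x=c(0)$ is free. Let $0\ne\xi_0\in T_x^*$. If the algebraic set*
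$$\{b\in H_x:\ \xi_0|_{P_b(0)}=0\}$$
*contains $c$ and has dimension at least three at $c$, then $c$ is flat.*

*Proof.* The maps in $H_x$ with a given image form finitely many orbits of the two-dimensional group $\mathrm{Aut}(\mathbb P^1,0)$. So the set contains an irreducible algebraic curve through $c$ along which the image varies.

Normalize and complete this curve to a smooth projective curve $\Sigma$. By the properness in (F2), we obtain a $\mathbb P^1$-bundle $S\to\Sigma$, a section $\sigma$, and a generically finite morphism $F:S\to M$ with $F(\sigma)=x$. One fibre is $c$, and all fibres are free.

Over a Zariski open subset of $\Sigma$, the covector $\xi_0$ extends uniquely to a section of $F^*T^*$ on each fibre. These extensions form a rational section $\xi$ of $F^*T^*$, equal to $\xi_0$ along $\sigma$.

Suppose $\xi$ has a pole of order $m>0$ along a fibre $\{t=0\}$. Then $t^m\xi$ restricts to a nonzero section on that fibre which vanishes on $\sigma$. This is impossible, because on a free curve nonzero sections of $T^*$ have no zeros. So $\xi$ is holomorphic on $S$.

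The holomorphic one-form $\xi\circ dF$ on the ruled surface $S$ is pulled back from $\Sigma$. It vanishes on $\sigma$, so it is zero. Hence $\xi^\sharp$ is orthogonal to $dF(TS)$.

Where $F$ is an immersion, let $e_1,e_2$ be an orthonormal basis of $dF(TS)$. As in (3), the trace of $i\partial\bar\partial|\xi|^2$ with respect to $F^*\omega$ is
$$|\nabla\xi|^2+B(\xi^\sharp,e_1)+B(\xi^\sharp,e_2)\ge|\nabla\xi|^2.$$
Since $\int_Si\partial\bar\partial|\xi|^2\wedge F^*\omega=0$, the section $\xi$ is parallel. By Lemma 2(b), $c$ is flat. ∎

### Step 4: the cone of tangents is nondegenerate

Let $c\in H$ and $x=c(0)$. The differential of $j|_{H_x}$ at $b$ has image $P_b(0)$. So $j$ maps a small neighbourhood of $c$ in $H_x$ onto a connected complex submanifold $\mathcal C_c\subset T_x$ of dimension $n-2$, whose tangent space at $j(b)$ is $P_b(0)$. It is an open piece of a cone.

We claim that the following hold for all $c$ in a dense open subset of $H$.

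(i) $\mathcal C_c$ spans $T_x$.

(ii) At $\alpha=j(c)$, the kernel of the second fundamental form of $\mathcal C_c\subset T_x$ is $\mathbb C\alpha$.

Each condition fails on a closed analytic subset of $H$. For (i), this subset is cut out by the $n\times n$ determinants formed from $j$ and its derivatives of all orders along $H_x$. Condition (ii) says that the map $\gamma_x:H_x\to\mathrm{Gr}(n-2,T_x)$, $b\mapsto P_b(0)$, has its largest possible rank $n-3$ at $c$. As $H$ is connected, it suffices to show that neither condition fails everywhere.

Evaluation at $0$ is an open map on $H$. So we can choose a non-flat $c$ such that $x=c(0)$ is very general.

If (i) fails at $c$, some $\xi_0\ne0$ annihilates $P_b(0)$ for all $b\in H_x$ near $c$. Since $\dim H_x=n-1\ge3$, Step 3 shows that $c$ is flat, a contradiction.

If (ii) fails everywhere, then $\gamma_x$ has rank at most $n-4$. Its fibre through $c$ then has dimension at least three at $c$. Step 3, applied to any nonzero $\xi_0$ annihilating $P_c(0)$, gives the same contradiction.

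### Step 5: the metric is Einstein

Take $c$ satisfying (i) and (ii), and shrink $\mathcal C_c$ so that (ii) holds at all its points. Write $P_\alpha=T_\alpha\mathcal C_c$, and fix $W\in T_x$.

By Lemma 2(c), $Y(\alpha)=R(\alpha,\bar W)\alpha$ is a holomorphic tangent vector field on $\mathcal C_c$. By the Kähler symmetry, its derivative in a direction $v\in P_\alpha$ is $2R(\alpha,\bar W)v$. By Lemma 2(c) again, this lies in $P_\alpha$. So $Y(\alpha)$ is in the kernel of the second fundamental form, and $Y(\alpha)\in\mathbb C\alpha$.

The expression $R(\alpha,\bar W,\alpha,\bar V)$ is symmetric in $V,W$ and vanishes when $V\perp\alpha$. Therefore

$$R(\alpha,\bar W)\alpha=h\langle\alpha,W\rangle\alpha\quad\text{for all }W,\tag{7}$$

for some number $h=h(\alpha)$. This says that $\alpha\otimes\alpha$ is an eigenvector, with eigenvalue $h$, of the self-adjoint operator $\mathcal R$ on $\mathrm{Sym}^2T_x$ defined by
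$$\langle\mathcal R(X\otimes X),W\otimes W\rangle=R(X,\bar W,X,\bar W).$$
The spectrum of $\mathcal R$ is finite, so $h$ is constant on $\mathcal C_c$.

Differentiating (7) in a direction $v\in P_\alpha$ gives
$$R(\alpha,\bar W)v=\tfrac h2\big(\langle\alpha,W\rangle v+\langle v,W\rangle\alpha\big).$$
The trace of $R(\alpha,\bar W)$ on the $(n-2)$-dimensional space $P_\alpha$ is thus $\frac{(n-1)h}2\langle\alpha,W\rangle$. Its trace on $T_x/P_\alpha$ is zero by Lemma 2(c). Hence
$$\mathrm{Ric}(\alpha,\bar W)=\tfrac{(n-1)h}2\langle\alpha,W\rangle.$$
By (i), $\mathrm{Ric}=\frac{(n-1)h}2g$ at $x$.

Such points $x$ are dense in $M$, so $g$ is Einstein by continuity and Schur's lemma. Since $M$ is Fano, we can rescale so that $\mathrm{Ric}=(n-1)g$. Then $h=2$ in (7).

Choose $b_1,\dots,b_n\in H_x$ near $c$ such that the $j(b_i)$ form a basis of $T_x$. Take local holomorphic sections of the submersion $H\to M$ through the $b_i$, and compose them with $j$. This gives a holomorphic frame satisfying (4). By Proposition 5, $g$ is symmetric. This contradiction proves Theorem B. ∎

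## 7. Proof of Theorem A

The products $\mathbb C^m\times N$ have nonnegative bisectional curvature, and $F_3$ satisfies $(N_2)$ by §8.

Conversely, let $(M,g,f)$ be a shrinker satisfying $(N_2)$ with $n\ge3$. It is simply connected. If it is reducible, each de Rham factor is a shrinker, and each has nonnegative orthogonal bisectional curvature, as at the start of §6. The conclusion then follows from [LN]. (A one-dimensional shrinker is $\mathbb C$ or the round sphere.) So we assume that $M$ is irreducible.

In dimension three we need the following lemma.

**Lemma 6.** *Let $n=3$, and let $c$ be free of degree two. Then $c$ is a totally geodesic immersion and $f\circ c$ is constant. For $\alpha=c'$ and all $W$,*
$$R(\alpha,\bar W)\alpha=h\langle\alpha,W\rangle\alpha,\qquad\mathrm{Ric}(\alpha,\bar W)=h\langle\alpha,W\rangle,$$
*where $h=B(\alpha,\alpha)/|\alpha|^4$.*

*Proof.* Here $c^*T=\mathcal O(2)\oplus\mathcal O^2$, so $c$ is an immersion with tangent bundle $P_c$. This bundle is parallel by Lemma 2(a), so $c$ is totally geodesic. The two formulas follow from Lemma 2(c), as in the derivation of (7).

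They show that the Ricci form of $c^*g$ is the pullback of that of $g$. Thus $(\mathbb P^1,c^*g,f\circ c)$ is a shrinker. By (F7), $f\circ c$ is constant. ∎

### The compact case

If $n\ge4$, Theorem B and the uniqueness in (F7) show that $g$ is symmetric.

Let $n=3$. By Lemma 1 every rational curve has degree at least two, so $M$ is on the list in (F5). Lemma 3, applied to the exceptional divisor, excludes $\mathrm{Bl}_{pt}\mathbb P^3$. If $M$ is one of the five homogeneous manifolds on the list, (F7) shows that $g$ is its homogeneous Einstein metric. It remains to exclude $M=V_d$.

By Lemma 6 and continuity, $f$ is constant on every member of a proper covering family of lines. Chains of such lines connect $M$, so $f$ is constant. Rescale so that $\mathrm{Ric}=2g$. Then $h=2$ in Lemma 6.

Take three lines through a general point. They are totally geodesic, so their tangent vectors $\alpha_1,\alpha_2,\alpha_3$ are pairwise nonproportional.

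Suppose these vectors lie in a plane $D$. Then the $\alpha_i\otimes\alpha_i$ span $\mathrm{Sym}^2D$, so $\mathcal R=2$ on $\mathrm{Sym}^2D$. For an orthonormal basis $X,Y$ of $D$, this gives $B(X,X)=B(Y,Y)=2$ and $B(X,Y)=1$. If $\nu$ is a unit normal to $D$, the equation $\mathrm{Ric}=2g$ forces $B(\nu,X)=B(\nu,Y)=-1$. This violates $(N_2)$.

So the $\alpha_i$ form a basis. Deforming the three free lines extends it to a holomorphic frame satisfying (4). This contradicts Proposition 5, since $n=3$.

### The noncompact case

We show that an irreducible noncompact $M$ cannot occur. Let $\pi:M\to Y$ be as in (F8), and let $r<n$ be the dimension of its general fibre.

**Case 1: $r\ge1$.** Let $Y^\circ$ be a smooth dense Zariski open set over which $\pi$ is a submersion. Let $F$ be a fibre over $Y^\circ$, and let $u$ be the pullback of a local holomorphic function on $Y^\circ$. We claim that $du$ is parallel along $F$.

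* If $r\ge2$, then $\Delta_F|du|^2=\sum_i\big(|\nabla_{e_i}du|^2+B(du^\sharp,e_i)\big)$, where the $e_i$ form an orthonormal basis of $TF$. The curvature sum is nonnegative by $(N_2)$. Integration over $F$ proves the claim.
* If $r=1$ and $n\ge4$, then $F$ is a free rational curve with $q=n-1>2$. It is flat by Lemma 2(a).
* If $r=1$ and $n=3$, Lemma 6 shows that $f$ is constant on the fibres over $Y^\circ$. So $\partial f|_F$ is a holomorphic section of $T^*|_F$. It is parallel because $\nabla_i\nabla_jf=0$. The holomorphic field $\nabla^{1,0}f$ is not identically zero, so this section is nonzero for a dense set of fibres. By Lemma 2(b) and continuity, every fibre over $Y^\circ$ is flat.

Now let $X$ be a local holomorphic vector field tangent to the fibres, and let $Z\in T$. The Hessian of $u$ is symmetric, so
$$du(\nabla_ZX)=-(\nabla_Zdu)(X)=-(\nabla_Xdu)(Z)=0.$$
Hence $\ker d\pi$ is parallel on $\pi^{-1}(Y^\circ)$. The complement of this set is a proper subvariety, so every loop based in the set is a $C^1$-limit of loops contained in it. The holonomy of $M$ is therefore reducible, a contradiction.

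**Case 2: $\pi$ is birational but not an isomorphism.** By the relative cone theorem [KM, Theorem 3.25], $M$ contains a rational curve. Choose one of minimal degree, and let $H$ be a component of $\mathrm{Hom}(\mathbb P^1,M)$ through its normalization.

Since $Y$ is affine, $\pi$ contracts every compact curve. The members of $H$ thus lie in the exceptional locus and are not free. By Lemma 1 and (F2), $\dim H\ge2n-1$.

Let $E$ be the closure of their union. It is irreducible of dimension at most $n-1$. By (F2), applied in the projective fibres of $\pi$, the map
$$H\to E\times E,\qquad c\mapsto(c(0),c(\infty))$$
has one-dimensional general fibres. So $\dim E=n-1$, and this map is dominant. It follows that $\pi(E)$ is a point and $E$ is compact.

Let $u\ne0$ be the pullback of a regular function on $Y$ vanishing at $\pi(E)$. Write $\operatorname{div}u=mE+D$, where $m>0$ and $D$ is effective and does not contain $E$. If $D$ were disjoint from $E$, a neighbourhood of $E$ would be filled by compact components of level sets of $u$. All of these would be contracted by $\pi$, which is impossible. So $D$ meets $E$, and
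$$m\int_Ec_1(\mathcal O(E))\wedge\omega^{n-2}=-\int_{D\cdot E}\omega^{n-2}<0.$$
This contradicts Lemma 3.

**Case 3: $\pi$ is an isomorphism.** Then $f$ has a unique critical point $p$. It is a nondegenerate minimum, since it is an isolated zero of the Killing field $J\nabla f$. As $f$ is proper, $M$ is diffeomorphic to $\mathbb R^{2n}$.

We use an elementary case of the Duistermaat–Heckman formula. Write $\omega=d\theta$ with $\theta$ invariant under the torus, and define $Z$ by $\iota_Z\omega=\theta$. Cartan's formula gives $\mathcal L_Z\omega=\omega$ and $Zf=f-f(p)$. For $V(t)=\mathrm{vol}\{f<t\}$, the divergence theorem and the coarea formula give $nV(t)=(t-f(p))V'(t)$. Thus $V(t)=C(t-f(p))^n$, and
$$\int_Mfe^{-f}=(f(p)+n)\int_Me^{-f}.$$

Normalize $f$ by the standard soliton identity $\Delta f-|\partial f|^2+f=0$, where $\Delta=g^{j\bar k}\partial_j\partial_{\bar k}$. The scalar curvature $n-\Delta f$ is nonnegative, so $|\partial f|^2\le f+n$. We may therefore integrate $\Delta e^{-f}=fe^{-f}$ over $M$, and obtain $\int_Mfe^{-f}=0$.

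Hence $f(p)=-n$ and $\Delta f(p)=n$. The scalar curvature vanishes at $p$, so $M$ is flat by (F7). This contradicts irreducibility and completes the proof of Theorem A. ∎

*Proof of the Corollary.* The spaces in Theorem A are homogeneous, so strict positivity at one point holds everywhere. This excludes a Euclidean factor. All rational curves on these spaces are free.

If $(N_2)$ is strict, Lemma 2(a) gives $q\le1$ for every rational curve. By (2), all degrees are at least $n$, and (F3) applies. Finally, a line on $Q^n$ has $q=1$. By Lemma 2(a) with $k=1$, the orthogonal bisectional curvature of $Q^n$ is not positive. ∎

## 8. Sharpness

For $k\ge2$, let $M_k\subset\mathbb P^k\times(\mathbb P^k)^*$ be the variety of incident points and hyperplanes. Give it the metric induced by the Segre embedding. It has dimension $n=2k-1$ and $-K=\mathcal O(k,k)$. The metric is $SU(k+1)$-invariant, so $\mathrm{Ric}=kg$.

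For a unit vector $X$ and a unitary basis $(v_j)$, the Gauss equation gives $\sum_j|\mathrm{II}(X,v_j)|^2=n+1-k=k$. Hence, for orthonormal $X,e_1,\dots,e_k$,
$$\sum_{i=1}^kB(X,e_i)=k-\sum_{i=1}^k|\mathrm{II}(X,e_i)|^2\ge0.$$
So $M_k$ satisfies $(N_k)$.

The manifold $M_k$ has $b_2=2$, and its connected automorphism group is simple and transitive. It is therefore neither a product nor a Hermitian symmetric space. Its lines have degree $k=n+1-k$, so the bound in Theorem C is attained.

Up to scale, $M_2$ is $F_3$. This shows that the exception in Theorem A occurs and that Theorem B fails for $n=3$. The Kähler–Einstein fivefold $M_3$ shows that $(N_2)$ cannot be replaced by $(N_3)$ in either theorem.

Finally, the same use of the Gauss equation shows that $(N_2)$ is strict on $\mathbb P^n$ and $Q^n$. It thus survives small perturbations of the metric, so in these two cases Theorem B cannot assert an isometry.
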